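\documentclass[10pt,oneside,a4paper]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage{hyperref}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\ee}{\mathcal{E}}
\newcommand{\ddb}{\sqrt{-1}\,\partial\overline{\partial}}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Ric}{Ric}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{\bf Small cone angles and the vanishing theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
G.~Di Cerbo and L.~F.~Di Cerbo characterized numerically the $n$-dimensional pairs $(X,D)$ which carry negative K\"ahler-Einstein metrics of every sufficiently small cone angle $2\pi(1-\alpha)$. They also showed that these metrics then exist for all $\alpha\in(\frac{n+1}{n+2},1)$. Their argument rests on the cone theorem and the base point free theorem. We give a proof which uses neither. The algebraic part is derived directly from Kawamata-Viehweg vanishing, by counting sections at a point and counting the zeros of a polynomial.
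\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be a smooth complex projective variety and $D$ a reduced simple normal crossing divisor on it. K\"ahler-Einstein metrics on $X\setminus D$ with cone angle $2\pi(1-\alpha)$ along $D$ are the subject of a program proposed by Tian \cite{Tian}. For negative curvature, the analytic problem is settled by \cite{CGP}, \cite{JMR}, \cite{GP}: such a metric exists as soon as $K_X+\alpha D$ is ample. What remains is to decide when this happens. For small angles the answer is the main theorem of Di Cerbo and Di Cerbo \cite[Theorem 1.1]{DD}.

\begin{theorem}\label{main}
For a pair $(X,D)$ as above with $\dim X=n$, these three conditions are equivalent.
\begin{enumerate}
\item There is $\epsilon>0$ such that, for each $\alpha\in(1-\epsilon,1)$, the pair carries a negative K\"ahler-Einstein metric with cone-edge singularities of angle $2\pi(1-\alpha)$ along $D$.
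\item Such a metric exists for each $\alpha\in(\frac{n+1}{n+2},1)$.
\item $K_X+D$ is nef, $(K_X+D)^n>0$, and $K_X\cdot C>0$ for every curve $C$ with $(K_X+D)\cdot C=0$.
\end{enumerate}
\end{theorem}

The purpose of this paper is to prove Theorem \ref{main} with much less machinery. As in \cite{DD}, we quote the analytic existence theorem. The heart of the matter is then the following statement, applied to $L=K_X+D$.

\begin{theorem}\label{alg}
Let $L$ be a big and nef divisor on a smooth projective variety $X$ of dimension $n$. Assume that $K_X\cdot C>0$ for every curve $C$ with $L\cdot C=0$. Then $K_X+tL$ is ample for every real $t>n+1$.
\end{theorem}

In \cite{DD}, the constant $n+1$ comes from Mori's cone theorem, hence from bend and break in positive characteristic. The passage from positivity on curves to ampleness comes from the base point free theorem, hence from the vanishing and non-vanishing theorems. The same two tools underlie the earlier results of Fujita \cite{Fuj} for ample $L$ and of Serrano \cite{Ser} for strictly nef $L$.

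Of these ingredients we keep only the vanishing theorem, together with resolution of singularities. There are two steps.
\begin{itemize}
\item If $A$ is ample and $P$ is strictly nef, an induction on subvarieties shows that the Seshadri constant of $A+sP$ at any given point is large when $s$ is large. For big $P$, this yields adjoint sections which do not vanish at that point.
\item If $K_X+(n+1)L$ is not nef, we find a point which is a base point of $|K_X+Q+mL|$ for suitable divisors $Q$ and for all $m\geq1$. This contradicts the first step. The constant $n+1$ enters because a polynomial of degree at most $n$ with $n+1$ zeros vanishes identically.
\end{itemize}
No rational curves, extremal rays, minimal log canonical centers or tie-breaking are needed. The necessity of ampleness, which \cite{DD} derives from Demailly's regularization of currents, is obtained here by restricting a bounded potential to curves.

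The closest earlier work is that of Cascini, Tanaka and Xu \cite{CTX}. They prove in positive characteristic, without a base point free theorem, that strictly nef adjoint divisors $K_X+B+A$ are ample, where $(X,B)$ is strongly $F$-regular and $A$ is ample. The volume estimate in Lemma \ref{seshadri} appears there. They use it to cut down singular centers in the manner of Angehrn and Siu \cite{AS}, whereas we use it only to bound degrees of curves. This is possible because, unlike in work on Fujita's conjecture such as \cite{AS} and \cite{Han}, no effective estimate is required at this step. Producing sections from Seshadri constants is Demailly's method \cite{Dem92}. Stabilizing a base locus and counting zeros of an Euler characteristic are ideas from the proof of the rationality theorem of Kawamata, Reid, Shokurov and Koll\'ar, see \cite[\S3.4]{KM}. Our contribution is the short route through these ideas; the two theorems above are not new.

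Section \ref{KE} reduces the existence of the metrics to ampleness, and Section \ref{tools} lists the algebraic facts we quote. The two steps are carried out in Sections \ref{point} and \ref{general}, and the latter ends with the proof of Theorem \ref{main}. The results of \cite{DD} on angles near $2\pi$ and on positive curvature are not considered here.

\section{K\"ahler-Einstein metrics with cone-edge singularities}\label{KE}

Throughout, $X$ is a smooth complex projective variety of dimension $n\geq1$, and $K=K_X$. In this section $D$ is a reduced simple normal crossing divisor and $\alpha\in(0,1)$.

\begin{definition}\label{def}
A negative K\"ahler-Einstein metric of cone angle $2\pi(1-\alpha)$ along $D$ is a K\"ahler metric $\omega$ on $X\setminus D$ with $\Ric\omega=-\omega$ which, in local coordinates where $D=\{z_1\cdots z_k=0\}$, is quasi-isometric to
\[
\sqrt{-1}\sum_{i\leq k}|z_i|^{-2\alpha}dz_i\wedge d\overline z_i+\sqrt{-1}\sum_{i>k}dz_i\wedge d\overline z_i .
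\]
\end{definition}

The analytic input is \cite[Theorem A]{CGP} for $\alpha\geq\frac12$, which is the only range we need. For all $\alpha$ it is the Corollary to \cite[Theorem A]{GP}.

\begin{theorem}[Campana-Guenancia-P\u aun, Guenancia-P\u aun]\label{existence}
If $K+\alpha D$ is ample, then a metric as in Definition \ref{def} exists.
\end{theorem}

The converse follows from a standard argument.

\begin{proposition}\label{necessary}
If a metric $\omega$ as in Definition \ref{def} exists, then $K+\alpha D$ is ample.
\end{proposition}

\begin{proof}
Choose a smooth volume form $\Omega$ on $X$, a section $u$ defining $D$, and a smooth Hermitian norm on $\oo_X(D)$. The function $\varphi=\log(|u|^{2\alpha}\omega^n/\Omega)$ is bounded on $X\setminus D$, by comparison with the model metric. The Einstein equation says that $\omega=\theta+\ddb\varphi$ on $X\setminus D$, where $\theta$ is the smooth curvature form representing $2\pi c_1(K+\alpha D)$ determined by our choices.

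Let $H$ be ample and let $\omega_H\in2\pi c_1(H)$ be a K\"ahler form. Comparison with the model also gives $\omega\geq\epsilon\omega_H$ for some $\epsilon>0$. Hence $\varphi$ is $(\theta-\epsilon\omega_H)$-plurisubharmonic on $X\setminus D$. Being bounded, it extends to a bounded $(\theta-\epsilon\omega_H)$-plurisubharmonic function on $X$, see \cite[Chapter I, \S5]{Dem}. We may therefore pull it back to the normalization of any curve $C$, even one contained in $D$. Integration gives $(K+\alpha D-\epsilon H)\cdot C\geq0$. So $K+\alpha D$ is the sum of a nef and an ample $\rr$-divisor.
\end{proof}

\begin{remark}
Since $\varphi$ is bounded, the current $\theta+\ddb\varphi$ has no mass on $D$. The Poincar\'e-Lelong formula then gives $\Ric\omega=-\omega+2\pi\alpha[D]$ on $X$. Thus, up to normalization, Definition \ref{def} agrees with the definition by currents used in \cite{DD}.
\end{remark}

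\section{Some tools from algebraic geometry}\label{tools}

Curves and subvarieties are reduced and irreducible. A divisor has integer coefficients unless it is called a $\qq$- or $\rr$-divisor. An $\rr$-divisor is \emph{strictly nef} if it has positive degree on every curve.

We use the basic properties of nef and big classes from \cite[Chapters 1 and 2]{Laz}. Ampleness is an open condition. Adding a nef class preserves ampleness and bigness. A nef divisor $L$ is big exactly when $L^n>0$. If $P$ is a big $\rr$-divisor, then $P-E$ is ample for some effective $\qq$-divisor $E$.

Beyond this we need two theorems, see \cite[Theorems 4.1.3 and 9.4.8]{Laz}.

\begin{theorem}[Hironaka]\label{hironaka}
For a nonzero ideal sheaf $\mathfrak b\subseteq\oo_X$ there are a smooth projective variety $Y$, a birational morphism $\pi:Y\to X$ and an effective divisor $F$ on $Y$ with $\mathfrak b\cdot\oo_Y=\oo_Y(-F)$.
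\end{theorem}

\begin{theorem}[Kawamata-Viehweg]\label{kv}
Let $Y$ be a smooth projective variety and $\Delta$ an effective $\qq$-divisor with $(Y,\Delta)$ klt. If $M$ is a divisor with $M-\Delta$ big and nef, then $H^i(Y,K_Y+M)=0$ for $i>0$.
\end{theorem}

All we need to know about the klt condition is that, for any effective $\qq$-divisor $E$, it holds for $\Delta=\epsilon E$ when $\epsilon\geq0$ is small.

\section{Positivity at a point for strictly nef divisors}\label{point}

We begin with the bound on Seshadri constants.

\begin{lemma}\label{seshadri}
Let $A$ be an ample $\qq$-divisor, $P$ a strictly nef $\rr$-divisor, and $x\in X$. If $s$ is large enough, then
\begin{equation}\label{ses}
(A+sP)\cdot C\geq n\mult_xC\qquad\text{for every curve }C\subseteq X.
\end{equation}
\end{lemma}

\begin{proof}
We show by induction on $d=\dim Z$ that, for each subvariety $Z\subseteq X$, there is $s>0$ such that the inequality holds for all curves in $Z$. It then holds for all larger $s$, since $P$ is nef. We may assume that $d\geq1$ and $x\in Z$. Put $e=\mult_xZ$.

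A multiple of $A^{d-1}\cdot Z$ is represented by a nonzero effective $1$-cycle, so $P\cdot A^{d-1}\cdot Z>0$. We can therefore fix $s>0$ with
\[
(A+sP)^d\cdot Z\geq s\,P\cdot A^{d-1}\cdot Z>n^de.
\]
Choose an ample $\qq$-divisor $B$ such that $A+sP-B$ is ample and still $B^d\cdot Z>n^de$. For large and divisible $k$,
\[
h^0(Z,kB)=(B^d\cdot Z)\frac{k^d}{d!}+O(k^{d-1}),\qquad
\dim\oo_{Z,x}/\mathfrak m_x^{nk}=n^de\,\frac{k^d}{d!}+O(k^{d-1}).
\]
Hence, for some $k$, there is a nonzero section $u$ of $\mathfrak m_x^{nk}\otimes\oo_Z(kB)$.

Let $C\subseteq Z$ be a curve on which $u$ does not vanish identically. On the normalization of $C$, the ideal $\mathfrak m_x$ defines a divisor of degree $\mult_xC$. Counting the zeros of $u$ there gives $kB\cdot C\geq nk\mult_xC$, so $C$ satisfies \eqref{ses}. Every other curve in $Z$ lies in one of the finitely many components of $\{u=0\}$, and the induction hypothesis applies to these.
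\end{proof}

One application of the vanishing theorem turns this into a statement about sections.

\begin{proposition}\label{free}
Let $P$ be a big and strictly nef $\rr$-divisor and $x\in X$. There is $s_1>0$ such that, for every divisor $Q$ with $Q-s_1P$ nef, some section of $K+Q$ does not vanish at $x$.
\end{proposition}

\begin{proof}
Let $\sigma:X'\to X$ be the blow up of $x$, with exceptional divisor $G$. Write $P=A+A'+E$, where $A$ is an ample $\qq$-divisor, $A'$ is an ample $\rr$-divisor and $E$ is an effective $\qq$-divisor. After multiplying this equation by a small positive rational number, we may assume that $(X',\sigma^*E)$ is klt.

Take $s$ as in Lemma \ref{seshadri} and put $s_1=s+1$. The class $\sigma^*(A+sP)-nG$ is nef: use \eqref{ses} for strict transforms of curves, and the ampleness of $-G|_G$ for curves in $G$. Thus
\[
\sigma^*Q-nG-\sigma^*E=\bigl(\sigma^*(A+sP)-nG\bigr)+\sigma^*A'+\sigma^*(Q-s_1P)
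\]
is big and nef. Since $K_{X'}=\sigma^*K+(n-1)G$, Theorem \ref{kv} gives $H^1(X',\sigma^*(K+Q)-G)=0$. Therefore the restriction map
\[
H^0(X,K+Q)=H^0(X',\sigma^*(K+Q))\longrightarrow H^0(G,\oo_G)=\cc
\]
is onto.
\end{proof}

\section{Positivity for pairs of log-general type}\label{general}

We now come to the uniform bound.

\begin{proposition}\label{nef}
Let $L$ be a big and nef divisor such that $K\cdot C\geq0$ for every curve $C$ with $L\cdot C=0$. Then $T=K+(n+1)L$ is nef.
\end{proposition}

\begin{proof}
Suppose not. Fix an ample divisor $H$ and let $\delta>0$ be the least real number for which $N=T+\delta H$ is nef. Then $N$ is not ample. The class $P=N+L$ is big. It is also strictly nef, because a curve with $N\cdot C=L\cdot C=0$ would have $K\cdot C=-\delta H\cdot C<0$.

Let $\ee$ be the set of effective divisors $M$ such that $aN-M$ is ample for some $a>0$.

\smallskip
\emph{Step 1: adjoint divisors in $\ee$.} For an integer $k\geq0$ put $s=\lfloor k/\delta\rfloor$ and consider the nef divisor
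\[
Q_k=sT+kH=sN+\eta H,\qquad\text{where }\eta=k-s\delta\in[0,\delta).
\]
We have $(s+1)N-(K+Q_k+mL)=(n+1-m)L+(\delta-\eta)H$, which is ample for $m\leq n+1$. Hence
\begin{equation}\label{inE}
|K+Q_k+mL|\subseteq\ee\qquad\text{for }m=1,\dots,n+1.
\end{equation}
By Theorem \ref{kv}, $h^0(X,K+mL)=\chi(X,K+mL)$ for $m\geq1$. This is a polynomial in $m$ of degree exactly $n$, so it is nonzero at one of $m=1,\dots,n+1$. Since $Q_0=0$, it follows that $\ee$ is not empty.

\smallskip
\emph{Step 2: the common fixed part.} Apply Theorem \ref{hironaka} to the ideal $\mathfrak b=\sum_{M\in\ee}\oo_X(-M)$, obtaining $\pi:Y\to X$ and $F$. Then $\pi^*M\geq F$ for all $M\in\ee$. By noetherianity, $\mathfrak b$ is already the sum over finitely many $M_1,\dots,M_r\in\ee$. So the effective divisors $\pi^*M_i-F$ have no common point.

Choose $s_0,\epsilon>0$ such that $s_0N-\epsilon H-M_i$ is nef for every $i$. Any curve in $Y$ lies outside the support of some $\pi^*M_i-F$. Therefore
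\[
\pi^*(s_0N-\epsilon H)-F=\pi^*(s_0N-\epsilon H-M_i)+(\pi^*M_i-F)
\]
is nef. In particular $s_0\pi^*N-F$ is nef. Moreover $F\neq0$, since $N$ is not ample.

Let $R=K_Y-\pi^*K$, an effective exceptional divisor. Let $c\geq1$ be the least integer such that $R-cF$ is not effective. Then $R\geq(c-1)F$, so
\begin{equation}\label{contain}
\pi^*M+R\geq cF\qquad\text{for all }M\in\ee.
\end{equation}
Pick a prime divisor $\Gamma$ with negative coefficient in $R-cF$, and a point $x\in\pi(\Gamma)$. If $M$ is any effective divisor with $\pi^*M+R\geq cF$, then $\pi^*M$ contains $\Gamma$, and so $M$ passes through $x$.

\smallskip
\emph{Step 3: counting zeros.} Let $s_1$ be given by Proposition \ref{free} for $P$ and $x$. Fix $k$ so large that $s\geq\max(cs_0,s_1)$, and write $Q=Q_k$. For $m\geq1$ consider the spaces
\begin{align*}
V_m&=H^0(X,K+Q+mL)=H^0\bigl(Y,K_Y+\pi^*(Q+mL)\bigr),\\
W_m&=H^0\bigl(Y,K_Y+\pi^*(Q+mL)-cF\bigr)\subseteq V_m.
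\end{align*}
A nonzero section of $K+Q+mL$ with divisor $M$ belongs to $W_m$ exactly when $\pi^*M+R\geq cF$. By \eqref{inE} and \eqref{contain}, we have $W_m=V_m$ for $m=1,\dots,n+1$.

On the other hand, for every $m\geq1$ both $Q+mL$ and
\[
\pi^*(Q+mL)-cF=c(s_0\pi^*N-F)+\pi^*\bigl((s-cs_0)N+\eta H+mL\bigr)
\]
are big and nef. By Theorem \ref{kv}, $\dim V_m-\dim W_m$ is a difference of Euler characteristics, hence a polynomial in $m$ of degree at most $n$. It has $n+1$ zeros, so $W_m=V_m$ for all $m\geq1$.

By the choice of $x$, every section of $K+Q+mL$ therefore vanishes at $x$, for all $m\geq1$. But for $m\geq s_1$ the class
\[
Q+mL-s_1P=(s-s_1)N+\eta H+(m-s_1)L
\]
is nef. This contradicts Proposition \ref{free}.
\end{proof}

Ampleness follows from a second use of Proposition \ref{free}.

\begin{proof}[Proof of Theorem \ref{alg}]
By Proposition \ref{nef}, $T=K+(n+1)L$ is nef. The divisor $P=T+L$ is big. It is strictly nef, since a curve with $T\cdot C=L\cdot C=0$ would have $K\cdot C=0$.

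Given $x\in X$, apply Proposition \ref{free} with $Q=(p-1)P+(n+2)L$, so that $K+Q=pP$. We find that $x$ is not a base point of $|pP|$ for any large integer $p$. The base loci of $|j!\,P|$ thus form a decreasing sequence of closed sets with empty intersection, and one of them is empty. The resulting morphism contracts no curve, so it is finite and $P$ is ample.

For $t>n+1$, put $\lambda=\min(1,t-n-1)$. Then
\[
K+tL=\lambda P+(1-\lambda)T+(t-n-1-\lambda)L
\]
is the sum of an ample class and nef classes.
\end{proof}

It remains to translate back to metrics.

\begin{proof}[Proof of Theorem \ref{main}]
Put $L=K+D$. For $\alpha\in(0,1)$ we have
\[
K+\alpha D=(1-\alpha)K+\alpha L=(1-\alpha)\Bigl(K+\frac{\alpha}{1-\alpha}L\Bigr),
\]
and $\frac{\alpha}{1-\alpha}>n+1$ exactly when $\alpha>\frac{n+1}{n+2}$.

Assume (3). Then $L$ is big and nef, so Theorem \ref{alg} shows that $K+\alpha D$ is ample for $\alpha\in(\frac{n+1}{n+2},1)$. Theorem \ref{existence} gives (2). Clearly (2) implies (1).

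Assume (1). By Proposition \ref{necessary}, $K+\alpha D$ is ample for all $\alpha<1$ close to $1$. The limit $L$ is therefore nef. It is also big, because $L=(K+\alpha D)+(1-\alpha)D$, and so $L^n>0$. Finally, if $L\cdot C=0$, then $(1-\alpha)K\cdot C=(K+\alpha D)\cdot C>0$. This is (3).
\end{proof}

\end{document}
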